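\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathrm P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}

\title{On exact rates of convergence in non-central limit theorems\\ for functionals of the critical Ising field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading term of the error in the non-central limit theorem for local functionals of the critical two-dimensional Ising field. Let an arbitrary function of finitely many spins, with a non-zero spin coefficient, be summed over an $N\times N$ window. The distribution function of the normalized sum differs from its limit by a universal non-zero function times $N^{-7/8}$, multiplied by the ratio of the energy and spin coefficients. So $N^{-7/8}$ is the exact rate in the Kolmogorov metric unless the energy coefficient vanishes. For the magnetization itself we obtain Edgeworth expansions of the distribution function and of the point probabilities, with a correction of order $N^{-7/4}$. L\'evy concentration functions of the sums are also estimated.

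\medskip\noindent
\emph{MSC:} Primary 60G60; secondary 60F05, 82B20, 82B27.

\noindent
\emph{Keywords:} Rate of convergence, non-central limit theorems, random field, long-range dependence, Ising model, Edgeworth expansion.
\end{abstract}

\section{Introduction}

This paper is about the accuracy of non-Gaussian approximations to sums of local functions of a long-range dependent random field. For Gaussian fields, the limits of such sums were found in \cite{DM,Taq}. One motivation of that theory was the statistical mechanics of critical points, where non-central limits arise from the interaction itself. We consider the basic example, the critical Ising field on $\Z^2$. Its covariance function decays as $\|z\|^{-1/4}$.

Rates in non-central limit theorems have mostly been obtained in two settings. The first one is Gaussian subordination. Hermite variations were treated in \cite{BN}, and Rosenblatt-type limits for random fields in \cite{ALO}. Anh, Leonenko, Olenko and Vaskovych \cite{ALOV} gave upper bounds in the Kolmogorov metric for every Hermite rank. They stressed that terms of the expansion which vanish in the limit may still govern the rate. The second setting is mean-field spin systems, where Stein's method applies, see \cite{CS,EL}. The first approach relies on Wiener chaos expansions and the second on an explicit limit density. Neither is available for a critical short-range model.

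For the Ising model above the critical temperature the limit is Gaussian, and Berry--Esseen bounds are known, see \cite{GP}. At the critical point in the plane, Camia, Garban and Newman \cite{CGN1} proved that the magnetization has a scaling limit, using the convergence of correlations from \cite{CHI}. The limit is non-Gaussian and has a smooth density \cite{CGN2}, whose tails were recently described in \cite{LS}. We are not aware of a published rate of convergence to this limit.

Physicists have predicted the size of the error from the theory of corrections to scaling \cite{Weg,AF}. A local observable that is not odd under the spin flip should mix with the energy density \cite{BW}, which gives a correction of order $N^{-7/8}$. For the magnetization, the regular part of the free energy should give a correction of order $N^{-7/4}$, see \cite{SS}.

We prove both predictions. Every local function $G$ has a spin coefficient $a$ and an energy coefficient $b$, which play the role of the first two Hermite coefficients. If $a\ne0$, the distribution function of the normalized sum is
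\[
F(x)-\frac ba\,N^{-7/8}\,\Psi(x)+o(N^{-7/8}),
\]
where $F$ and $\Psi\not\equiv0$ do not depend on $G$. For the magnetization it is
\[
F(x)+\frac A2\,N^{-7/4}F''(x)+O(N^{-7/4-\delta}),
\]
where $A$ is an explicit lattice sum.

The main difficulty is that characteristic functions correspond to an imaginary magnetic field, for which the model is not solvable. Expanding in moments loses too much. Instead we compare windows of sizes $N$ and $2N$ strip by strip, in the eigenbasis of the transfer matrix, where the imaginary field acts by unitary operators. At low energies the comparison uses the formula for spin matrix elements conjectured in \cite{BL} and proved in \cite{vG,IL}. Its scaling limit for the quantum chain was studied in \cite{Liu}. We show that high energies contribute only a scalar. This idea is familiar from Hamiltonian truncation in physics \cite{YZ,HRR}. Expansions of local spin patterns in domains with plus boundary conditions were obtained in \cite{GHP}. We need an operator version, and prove it directly.

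Section~\ref{s2} introduces the notations. Section~\ref{s3} states the results that we quote and proves the auxiliary estimates. Section~\ref{s4} deals with L\'evy concentration functions. The main theorems are stated and proved in Section~\ref{s5}, and Section~\ref{s6} contains concluding remarks.

\section{Notations}\label{s2}

The symbols $C,c,\delta$ stand for positive constants that may change from line to line. We write $u\lesssim v$ for $u\le Cv$. Constants may depend on the function $G$ below, but not on sizes of domains or on boundary conditions.

Let $\sigma_x$, $x\in\Z^2$, be the nearest-neighbour Ising field at $\beta_c=\frac12\log(1+\sqrt2)$, under its unique Gibbs measure $\Pp$. Put
\[
B(z):=\E\sigma_0\sigma_z,\qquad \varepsilon_x:=\sigma_x\sigma_{x+(1,0)}-B((1,0)).
\]
Let $\Lambda_r(x):=x+[-r,r]^2\cap\Z^2$ and $\Lambda_r:=\Lambda_r(0)$. The measure in a finite set $D$ with the spins $\tau$ fixed outside $D$ is denoted by $\Pp^\tau_D$, and its expectation by $\la\cdot\ra^\tau_D$.

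A \emph{local function} $G$ is a real function of finitely many spins, and $G_x$ is its translate by $x$. For $\Delta(N):=\{1,\dots,N\}^2$ let
\[
K_N:=\sum_{x\in\Delta(N)}(G_x-\E G),\qquad X_N:=N^{-15/8}\sum_{x\in\Delta(N)}\sigma_x .
\]

\begin{definition}
The Kolmogorov metric and the L\'evy concentration function are
\[
\rho(Y,Y'):=\sup_x|\Pp(Y\le x)-\Pp(Y'\le x)|,\qquad Q(Y,h):=\sup_x\Pp(x<Y\le x+h).
\]
\end{definition}

We also use the critical model on the cylinder $\Z_L\times\Z$, with $L$ even. Its transfer matrix acts on functions of one row. It is a multiple of $D_1^{1/2}D_2D_1^{1/2}$, where $D_1=\exp(\beta_c\sum_j\sigma_j\sigma_{j+1})$, $D_2=\exp(\beta_c\sum_j\mathsf c_j)$, and $\mathsf c_j$ flips the $j$th spin. We denote it by $T$ and normalize it to have norm $1$. It is positive definite and has positive entries. Let $\Omega$ be its positive unit eigenvector.

For a function $H$ of the rows $0,\dots,n$, let $[H]$ be the matrix with entries
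\[
T^n(\xi',\xi)\,\E(H\mid \text{row }0=\xi,\ \text{row }n=\xi').
\]
Then $\E H=\la\Omega,[H]\Omega\ra$, and products over adjacent strips correspond to products of matrices. Comparing entries with those of $T^n$ gives
\begin{equation}\label{kern}
\|[H]\|\le\sup|\E(H\mid\text{rows }0\text{ and }n)|.
\end{equation}

We recall the diagonalization of $T$, following \cite[Section 2]{IL}. The operators $\pp_j:=\mathsf c_0\cdots\mathsf c_{j-1}\sigma_j$ and $\qq_j:=i\mathsf c_0\cdots\mathsf c_j\sigma_j$ generate a Clifford algebra. There are two \emph{sectors} of momenta in $(-\pi,\pi]$, namely $\Theta_a\subset\frac{2\pi}L(\Z+\frac12)$ and $\Theta_p\subset\frac{2\pi}L\Z$. Each sector has fermionic annihilation operators $\mathsf a_\theta$, and each of $\pp_j,\qq_j$ has the form
\begin{equation}\label{modes}
L^{-1/2}\sum_\theta\big(e^{ij\theta}u(\theta)\mathsf a_\theta+\text{adjoint}\big),
\end{equation}
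where $|u|=1$ and $u$ is a fixed piecewise continuous function.

A subset $I$ of a sector labels a Fock state $|I\ra$. The states with even $|I|$, from both sectors together, form an orthonormal eigenbasis of $T$. The vector $\Omega$ is the vacuum of $\Theta_a$, and
\[
T|I\ra=e^{-\lambda_I}|I\ra,\qquad\lambda_I=\lambda_\emptyset+\sum_{\theta\in I}\gamma(\theta),\qquad\gamma(\theta):=2\,\mathrm{arsinh}\,|\sin(\theta/2)|.
\]
Here $\lambda_\emptyset=0$ in $\Theta_a$, and $\lambda_\emptyset=\frac12(\sum_{\Theta_a}\gamma-\sum_{\Theta_p}\gamma)\ge0$ in $\Theta_p$. The horizontal shift multiplies $|I\ra$ by $e^{-i\Sigma_I}$, where $\Sigma_I:=\sum_{\theta\in I}\theta$. For an even function $h$,
\begin{equation}\label{alt}
\sum_{\Theta_a}h-\sum_{\Theta_p}h=-\sum_{j=0}^{L/2-1}\Big(h\big(\tfrac{2j\pi}L\big)-2h\big(\tfrac{(2j+1)\pi}L\big)+h\big(\tfrac{(2j+2)\pi}L\big)\Big),
\end{equation}
which is $O(1/L)$ if $h\in C^2[0,\pi]$. Hence, with $e(I):=\sum_{\theta\in I}|\theta|$,
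\[
c\,e(I)\le\lambda_I\le e(I)+C/L .
\]

Let $P(e)$ be the projection onto the states with $e(I)\le e$. For $1/L\le e\le1$ and $u=\lfloor1/e\rfloor$ we have $\|T^{-u}P(e)\|\lesssim1$. So (\ref{kern}) gives
\begin{equation}\label{low}
\|P(e)[H]P(e)\|\lesssim\sup|\E(H\mid\text{rows }-u\text{ and }n+u)|.
\end{equation}

\begin{definition}
For a function $\mu(I,J)$, let $\|\mu\|_e$ be the infimum of $\sum_k\sup|\alpha_k|\sup|\beta_k|$ over all representations $\mu(I,J)=\sum_k\alpha_k(I)\beta_k(J)$ on the set $e(I),e(J)\le e$.
\end{definition}

This norm is submultiplicative. Let $\mu\circ V$ be the entrywise product with a matrix $V$ in the eigenbasis. If $\Pi,\Pi'\le P(e)$ are diagonal projections, then
\begin{equation}\label{schur}
\|\Pi(\mu\circ V)\Pi'\|\le\|\mu\|_e\,\|\Pi V\Pi'\|.
\end{equation}

\section{Assumptions and auxiliary results}\label{s3}

Besides the Markov property and the FKG and Griffiths inequalities, we use the following two theorems.

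\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] {\rm\cite{Wu,CHI,CIM,Hec,HS}} There is $c_0>0$ with $B(z)\sim c_0\|z\|^{-1/4}$ as $\|z\|\to\infty$. Also $\Cov(\varepsilon_0,\varepsilon_{(0,n)})\asymp n^{-2}$, $\la\sigma_0\ra^+_{\Lambda_r}\lesssim r^{-1/8}$ and $\la\varepsilon_0\ra^+_{\Lambda_r}\lesssim r^{-1}$.
\item[(ii)] {\rm\cite{DHN}} There is $\eta\in(0,1/4]$ such that, for $R\ge2r$, the critical FK-Ising model in $\Lambda_R\setminus\Lambda_r$ with wired boundary joins the two boundaries with probability at most $\min(1-c,C(r/R)^\eta)$.
\item[(iii)] {\rm\cite{New}} If $Z$ is a linear combination of spins with non-negative coefficients, in the plane or on a cylinder, then $\E e^{tZ}\le\exp(t^2\E Z^2/2)$ for real $t$.
\item[(iv)] {\rm\cite{CGN1}} $X_N$ converges in distribution to a random variable $X$.
\item[(v)] {\rm\cite{CHI2}} For distinct $x,y_1,\dots,y_n\in(-K,K)^2$, the correlation
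\[
N^{1+n/8}\la\varepsilon_{\lfloor Nx\rfloor}\sigma_{\lfloor Ny_1\rfloor}\cdots\sigma_{\lfloor Ny_n\rfloor}\ra^+_{\Lambda_{KN}}
\]
converges as $N\to\infty$. For $n=2$ its limit tends, as $K\to\infty$, to a positive multiple of $\|y_1-y_2\|^{3/4}\|x-y_1\|^{-1}\|x-y_2\|^{-1}$.
\end{enumerate}
\end{theorem}

Put
\[
\kappa(\theta,\theta'):=\frac{\sin\frac{\theta-\theta'}2}{\sinh\frac{\gamma(\theta)+\gamma(\theta')}2},\qquad
e^{\nu(\theta)}:=\frac{\prod_{\theta'\in\Theta_a}\sinh\frac{\gamma(\theta)+\gamma(\theta')}2}{\prod_{\theta'\in\Theta_p}\sinh\frac{\gamma(\theta)+\gamma(\theta')}2}.
\]
Let $w(\theta):=(e^{\pm\nu(\theta)}/(L\sinh\gamma(\theta)))^{1/2}$, with plus for $\Theta_a$ and minus for $\Theta_p$, and let $w(0):=1$. Let $\kappa(I)$ be the product of $\kappa(\theta,\theta')$ over the pairs $\theta<\theta'$ in $I$.

\begin{theorem}[{\cite[Lemma 3.2 and formula (6.6)]{IL}}]\label{ff}
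The spin $\sigma_l$ maps the eigenstates of each sector to combinations of those of the other one. For $I\subset\Theta_a$ and $J\subset\Theta_p$ with $|I|+|J|$ even,
\[
\la I|\sigma_l|J\ra=e^{i(l-\frac12)(\Sigma_J-\Sigma_I)}\mathcal F(I,J),\qquad
\mathcal F(I,J)=m_L\,\iota(|I|,|J|)\,\frac{\kappa(I)\,\kappa(J)\prod_{\theta\in I\cup J}w(\theta)}{\prod_{\theta\in I,\,\theta'\in J}\kappa(\theta,\theta')}.
\]
Here $m_L>0$. The phase $\iota$ does not depend on $L$, and $\iota(m+j,n+k)=\iota(m,n)\iota(j,k)$ for even $m,n$. Moreover, $\la I|\sigma_l|J\ra/m_L$ is the Pfaffian of the matrix of these ratios for two particles.
\end{theorem}

\begin{rem}
The result is stated in \cite{IL} for $\beta>\beta_c$. For fixed $L$, the operators $\mathsf a_\theta$ and all factors converge as $\beta\downarrow\beta_c$. In particular,
\[
w(0)^2\to\frac1L\prod_{j=1}^{L-1}\sin\frac{\pi j}L\Big/\prod_{j=1}^L\sin\frac{\pi(j-1/2)}L=1 .
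\]
The limit of $m_L$ is not zero, since $\sigma_l$ is unitary. We shall not need its value.
\end{rem}

The first lemma is a standard consequence of crossing estimates.

\begin{lemma}\label{mix}
{\rm(a)} For $R\ge2r$, any configuration $\xi$ in $\Lambda_r$ and any $\tau,\tau'$,
\[
\big|\log\big(\Pp^\tau_{\Lambda_R}(\xi)/\Pp^{\tau'}_{\Lambda_R}(\xi)\big)\big|\lesssim(r/R)^\eta .
\]
{\rm(b)} For fixed $n$, any rectangle $D$ and any $\tau$,
\[
|\la\sigma_{y_1}\cdots\sigma_{y_n}\ra^\tau_D|\lesssim\prod_id(y_i)^{-1/8},\qquad
|\la\varepsilon_x\sigma_{y_1}\cdots\sigma_{y_n}\ra^\tau_D|\lesssim d(x)^{-1}\prod_id(y_i)^{-1/8},
\]
where $d(\cdot)$ is $1$ plus the distance to the other points and to the complement of $D$.
\end{lemma}

\begin{proof}
(a) Let $Z(\xi,\tau)$ be the partition function of the annulus. By FKG, $\log Z$ has increasing differences in $(\xi,\tau)$. Therefore
\[
0\le\log\frac{Z(\xi,\tau)Z(-,-)}{Z(\xi,-)Z(-,\tau)}\le2\log\frac{Z(+,+)}{Z(+,-)}.
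\]
The ratio $Z(+,-)/Z(+,+)$ is the probability of no crossing in Theorem~\ref{known}(ii). So $Z(\xi,\tau)$ is a function of $\xi$ times a function of $\tau$, up to a factor $\exp O((r/R)^\eta)$. This proves (a).

(b) By Griffiths' inequality, $|\la\sigma_0\ra^\tau_{\Lambda_r}|\lesssim r^{-1/8}$ and $\la\varepsilon_0\ra^\tau_{\Lambda_r}\le C/r$. The last quantity has mean zero when $\tau$ has the law $\Pp$, so its $L_1$ norm is $O(1/r)$. By (a), $|\la\varepsilon_0\ra^\tau_{\Lambda_{2r+2}}|\lesssim1/r$ for all $\tau$. Now condition on the spins outside disjoint boxes of radii about $d(\cdot)/3$.
\end{proof}

The plane and cylinder measures are mixtures of the $\Pp^\tau_{\Lambda_R}$, so (a) applies to them too. In particular, the cylinder measures converge locally to $\Pp$ as $L\to\infty$. By (b) and (\ref{low}),
\begin{equation}\label{sig}
\|P(e)\sigma_lP(e)\|\lesssim e^{1/8}.
\end{equation}

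From now on, primes refer to the cylinder of circumference $2L$. We identify a label $I$ with the label $I/2$ of that cylinder.

\begin{lemma}\label{comp}
There is $e_0>0$ such that, for $e(I),e(J)\le e\le e_0$,
\[
\mathcal F'(I,J)=\frac{m_{2L}}{m_L}\,\mu(I,J)\mathcal F(I,J),\qquad\|\mu-1\|_e\lesssim e^2+L^{-1/2},\qquad|2\lambda_I'-\lambda_I|\lesssim e(I)^3+L^{-1}.
\]
\end{lemma}

\begin{proof}
On $[0,\pi]$ the function $\gamma$ is the restriction of an odd analytic function. This gives the last bound. It also shows that $\sinh\frac{\gamma(x)+\gamma(y)}2/(x+y)$ is smooth and positive on $[0,\pi]^2$. Hence (\ref{alt}) gives, for $|\theta|=2\pi k/L\ne0$,
\[
\nu(\theta)=-\sum_{j\ge0}\log\frac{(2k+2j)(2k+2j+2)}{(2k+2j+1)^2}+O(1/L).
\]
The series is bounded and depends only on $k$. Therefore
\begin{equation}\label{w}
w(\theta)\lesssim(L|\theta|)^{-1/2},\qquad w'(\theta/2)/w(\theta)=\exp O(\theta^2+1/L).
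\end{equation}
The momenta in $I$ are distinct, so $|I|\lesssim1+(Le)^{1/2}$. Thus the factors $w$ contribute to $\log\mu$ a function of $I$ and a function of $J$, both $O(e^2+L^{-1/2})$.

Since $\kappa(\theta,0)=\mathrm{sgn}\,\theta$, near the origin we have
\[
\kappa(\theta,\theta')=\frac{\theta-\theta'}{|\theta|+|\theta'|}\exp\sum_{i,j\ge1}c^\pm_{ij}|\theta|^i|\theta'|^j,
\]
where the series converges and $\pm$ is the sign of $\theta\theta'$. The first factor does not change when the momenta are halved. So the pairs inside $I$, or inside $J$, contribute $O(e^2)$ to $\log\mu$. The mixed pairs contribute a series in the products
\[
\sum_{\theta\in I,\ \pm\theta>0}|\theta|^i\ \cdot\sum_{\theta'\in J,\ \pm\theta'>0}|\theta'|^j ,
\]
whose norms are at most $e^{i+j}$. Hence $\|\log\mu\|_e\lesssim e^2+L^{-1/2}$, and it remains to exponentiate.
\end{proof}

\begin{lemma}\label{two}
We have $m_{2L}/m_L\to2^{-1/8}$ as $L\to\infty$, and $B(z)=c_0\|z\|^{-1/4}+O(\|z\|^{-9/4})$.
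\end{lemma}

\begin{proof}
By symmetry let $z=(x,y)$ with $y\ge|x|$. The covariance on the cylinder is
\[
B_L(z)=\sum_J|\mathcal F(\emptyset,J)|^2e^{-y\lambda_J}\cos(x\Sigma_J).
\]
The terms with $e(J)>e_0$ add up to $O(e^{-cy})$. By (\ref{sig}),
\[
\sum_J|\mathcal F(\emptyset,J)|^2\big(e(J)^2+y\,e(J)^3\big)e^{-cy\,e(J)}\lesssim y^{-9/4}.
\]
So Lemma~\ref{comp} gives, as $L\to\infty$,
\[
B_{2L}(2z)=(m_{2L}/m_L)^2\big(B_L(z)+O(y^{-9/4})+o(1)\big)+O(e^{-cy}).
\]
Taking one large $y$, we see that $m_{2L}/m_L$ is bounded. Each of its limit points $r$ satisfies $B(2z)=r^2B(z)+O(y^{-9/4})$, and $r^2=2^{-1/4}$ by Theorem~\ref{known}(i). Thus $\|z\|^{1/4}B(z)$ changes by $O(\|z\|^{-2})$ when $z$ is doubled. Summing over $z,2z,4z,\dots$ completes the proof.
\end{proof}

The next lemma converts this information on the covariance into a bound that is uniform in the boundary conditions.

\begin{lemma}\label{grad}
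Let $O_z:=\sigma_z-\sigma_{z+(0,n)}$. For $R\ge2n$ and any $\tau$, we have $|\la O_0\ra^\tau_{\Lambda_R}|\lesssim n^{7/8}/R$.
\end{lemma}

\begin{proof}
For $R\le100n$ use Lemma~\ref{mix}(b). Otherwise put $\ell=\lfloor R/20\rfloor$. By Lemma~\ref{two}, $|\E O_0O_z|\lesssim n^2\|z\|^{-9/4}$ for $\|z\|\ge2n$. Hence $\sum_z|\E O_0O_z|\lesssim n^{7/4}$.

Fix $\zeta$ outside $\Lambda_{4\ell}$ and put $h(z):=\la O_z\ra^\zeta_{\Lambda_{4\ell}}$ for $z\in\Lambda_\ell$. By Lemma~\ref{mix}(a),
\[
\sum_zh(z)^2=\Big\la\sum_zh(z)O_z\Big\ra^\zeta_{\Lambda_{4\ell}}\lesssim\E\Big|\sum_zh(z)O_z\Big|\lesssim n^{7/8}\Big(\sum_zh(z)^2\Big)^{1/2}.
\]
So $\sum_zh(z)^2\lesssim n^{7/4}$ for every $\zeta$. Averaging over $\zeta$, we find $z_0\in\Lambda_\ell$ with $\E\,h(z_0)^2\lesssim n^{7/4}/\ell^2$.

The variable $h(z_0)$ depends on the spins in $\Lambda_{5\ell}$. By Lemma~\ref{mix}(a) again, $|\la O_{z_0}\ra^\tau_{\Lambda_{10\ell}}|\lesssim n^{7/8}/\ell$ for all $\tau$. As $\Lambda_{10\ell}\subset\Lambda_R(z_0)$, the claim follows by translation and the Markov property.
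\end{proof}

We now obtain the substitute for the Hermite expansion.

\begin{lemma}\label{ope}
For every local function $G$ the limits
\[
a:=\lim_{\|z\|\to\infty}\frac{\Cov(G,\sigma_z)}{B(z)},\qquad b:=\lim_{n\to\infty}\frac{\Cov(G,\varepsilon_{(0,n)})}{\Cov(\varepsilon_0,\varepsilon_{(0,n)})}
\]
exist. Put $g:=G-\E G-a\sigma_0-b\varepsilon_0$. For $0<e\le1$ and $L\ge L_0(e)$,
\begin{equation}\label{opeb}
\|P(e)\varepsilon_0P(e)\|\lesssim e,\qquad\|P(e)[g]P(e)\|\lesssim e^{9/8}.
\end{equation}
Moreover, the covariance function of the field $G_x-a\sigma_x$ is $O(\|z\|^{-2})$.
\end{lemma}

\begin{proof}
We may assume that $e$ is small, and we write $P=P(e)$. Let $G$ depend on the rows $0,\dots,k$. Conjugation by $T$ preserves locality, since $T$ consists of three layers of commuting local factors. So $[G]=\mathcal OT^k$, where $\mathcal O$ does not depend on $L$. After a shift, $\mathcal O$ acts on a fixed set of sites $0,\dots,k_1$, with $k_1\ge2$.

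On the range of $P$, both $T$ and the shift equal $1+O(e)$. Hence the positions of $\sigma$ and $\varepsilon$ in the definition of $g$ do not matter. We split $\mathcal O$ into its even and odd parts under the global spin flip.

Call a linear combination of the operators $\pp_{j+1}-\pp_j$ and $\qq_{j+1}-\qq_j$, $0\le j<k_1$, a \emph{gradient}. In (\ref{modes}), the coefficient of a gradient is $O(|\theta|)$. Thus the part with $|\theta|\le Ke$ has norm $O(e^{1/2})$ for $\pp_j,\qq_j$, and $O(e^{3/2})$ for a gradient. Here $K$ is any fixed constant.

\emph{The even part.} It is an even polynomial in $\pp_0,\qq_0$ and gradients. Write it in Wick-ordered form in each sector. The coefficients are polynomials in Riemann sums, so they have limits as $L\to\infty$, which are the same in both sectors. The constant term tends to $\E G$.

Between two projections $P$, only the modes $|\theta|\le e$ contribute to a Wick monomial. So the monomials of degree at least four, and the quadratic ones containing a gradient, have norm $O(e^2)$. The only remaining one is ${:}\pp_0\qq_0{:}$, which has norm $O(e)$. The operator $\sigma_0\sigma_1$ is a non-zero multiple of $\qq_0\pp_1$. This proves the first bound in (\ref{opeb}). It also shows that, between the projections, the even part is $\E G+b\varepsilon_0+O(e^2)$ for some $b$.

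\emph{The odd part.} It is $\sigma=\sigma_1$ times an even polynomial in the $\pp_j,\qq_j$. We have
\[
\sigma(\pp_2-\pp_1)\sigma=-(\pp_2+\pp_1),\qquad\sigma(\qq_1-\qq_0)\sigma=-(\qq_1+\qq_0).
\]
So each $\pp_j$ and $\qq_j$ has the form $\sigma\mathsf g\sigma+\mathsf g'$ with gradients $\mathsf g,\mathsf g'$. Therefore the odd part is a linear combination of operators $\mathsf g_1\cdots\mathsf g_j\,\sigma\,\mathsf g_{j+1}\cdots\mathsf g_r$, with $r$ even and all $\mathsf g_i$ gradients.

Consider its entries for even $I\subset\Theta_a$ and $J\subset\Theta_p$ with $e(I),e(J)\le e$. Expand the left gradients in the modes of $\Theta_a$ and the right ones in the modes of $\Theta_p$. Fix a large $K$. Deleting the modes $|\theta|\le Ke$ changes the operator by $O(e^{3/2})$. Now apply Wick ordering on each side of $\sigma$. The remaining modes are empty in $I$ and $J$. So we are left with a bounded linear combination of entries
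\[
\sum_{\theta_1,\dots,\theta_r}\prod_ih_i(\theta_i)\ \la\theta_1,\dots,\theta_j,I|\sigma|\theta_{j+1},\dots,\theta_r,J\ra ,
\]
where $r$ is even, $|h_i(\theta)|\lesssim L^{-1/2}|\theta|$, and the sum is over $|\theta_i|>Ke$.

By Theorem~\ref{ff}, this entry equals
\[
\la I|\sigma|J\ra\,\mathcal M(h_1\chi,\dots,h_j\chi,h_{j+1}\chi^{-1},\dots,h_r\chi^{-1}),\qquad\chi(\theta):=\frac{\prod_{\theta'\in I}|\kappa(\theta,\theta')|}{\prod_{\theta'\in J}|\kappa(\theta,\theta')|}.
\]
Here $\mathcal M$ is the multilinear form with the kernel $\la\theta_1,\dots,\theta_j|\sigma|\theta_{j+1},\dots,\theta_r\ra/m_L$. No signs appear, because $\kappa(\theta,\theta')$ has the sign of $\theta$ and $|I|,|J|$ are even.

Let $\|h\|_\sharp$ be the sum of the $\ell_2$ norms of $h$ over the dyadic ranges of $|\theta|$. We claim that
\begin{equation}\label{M}
|\mathcal M(h_1,\dots,h_r)|\lesssim\prod_i\|h_i\|_\sharp .
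\end{equation}
By the Pfaffian formula it is enough to take $r=2$, and to bound the kernel $w(\theta)w(\theta')\kappa(\theta,\theta')^{\pm1}$ on each pair of dyadic ranges. When $|\kappa^{\pm1}|\lesssim1$, the bound follows from (\ref{w}). The other case is $\kappa^{-1}$ on comparable ranges. There we expand $\sinh\frac{\gamma(\theta)+\gamma(\theta')}2$ by the addition formula. We then use (\ref{w}) and the fact that the matrix $(L\sin\frac{\theta-\theta'}2)^{-1}$ on $\Theta_a\times\Theta_p$ is unitary. This proves (\ref{M}).

For $\theta'$ of a fixed sign, $\log|\kappa(\theta,\theta')|=\sum_{i\ge1}c_i(\theta)|\theta'|^i$ with $|c_i(\theta)|\le(C/|\theta|)^i$. Hence, for large $K$ and $|\theta|>Ke$,
\[
\chi(\theta)^{\pm1}=1+\sum_k\alpha_k(I)\beta_k(J)r_k(\theta),\qquad|\alpha_k|,|\beta_k|\le1,\qquad\sum_k\sup_\theta|\theta\, r_k(\theta)|\lesssim e .
\]
It follows that $\|h_i\|_\sharp\lesssim1$ and $\sum_k\|h_ir_k\|_\sharp\lesssim e$. Removing the restriction $|\theta|>Ke$ changes $h_i$ by $O(e^{3/2})$ in this norm, and changes the Wick contractions by $O(e^3)$.

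So, up to an operator of norm $O(e^{3/2})$, our block is $\mu\circ\sigma$ with $\|\mu-a_L\|_e\lesssim e$. The number $a_L$ is bounded and does not depend on $e$. By (\ref{schur}) and (\ref{sig}), the block is $a_L\sigma+O(e^{9/8})$. Passing to the adjoint gives the same for the opposite block, with possibly another constant.

\emph{Identification of the constants.} Suppose that local functions $H,\tilde H$ have the bounds $e^\alpha,e^{\tilde\alpha}$ between the projections $P(e)$. Decomposing the power of $T$ between them dyadically, we obtain
\begin{equation}\label{cov}
|\E H_0\tilde H_z|\lesssim\|z\|^{-\alpha-\tilde\alpha}\qquad\text{for }|z_2|\ge\|z\|/2 .
\end{equation}
Thus every limit point of the constant of one block is the limit of $\Cov(G,\sigma_z)/B(z)$ in the upper cone. The other block corresponds to the lower cone. Rotating the lattice gives limits in the left and right cones. Neighbouring cones overlap, so all these constants tend to the same number $a$. This proves (\ref{opeb}).

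The formula for $b$ follows from (\ref{cov}) and Theorem~\ref{known}(i). The last statement follows from (\ref{cov}) with $\alpha=\tilde\alpha=1$, applied in both directions.
\end{proof}

\begin{assumption}\label{ass}
$G$ is a local function with $a\ne0$.
\end{assumption}

Under this assumption we put $Y_N:=K_N/(aN^{15/8})$. By Lemma~\ref{ope},
\begin{equation}\label{red}
\E(Y_N-X_N)^2\lesssim N^{-7/4}\log N,
\end{equation}
so $Y_N$ converges in distribution to $X$.

\begin{rem}
Assumption~\ref{ass} corresponds to Hermite rank one. If $a=0$, then $\Var K_N\lesssim N^2\log N$, and the limit $X$ does not arise.
\end{rem}

\section{L\'evy concentration functions for $Y_N$}\label{s4}

The exponent in the next lemma is the one obtained for the limit in \cite{CGN2}. We need the bound at finite $N$, and for general $G$.

\begin{lemma}\label{decay}
Under Assumption~\ref{ass},
\begin{equation}\label{dec}
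|\E e^{itY_N}|\lesssim\exp(-c|t|^{16/15})\qquad\text{for }|t|\le cN^{15/8}.
\end{equation}
The same bound holds for $N^{-15/8}$ times the sum of spins in an $N\times n$ rectangle, $n\ge N/3$, under any boundary conditions. For $X_N$ it holds for all $|t|\le\frac\pi2N^{15/8}$.
\end{lemma}

\begin{proof}
Let $a=1$ and $h=|t|N^{-15/8}$. Put $\ell=\lfloor(c_1/h)^{8/15}\rfloor$ with a small $c_1$. We may assume that $\ell$ is large and $\ell\le N/100$. Let $S$ be the sum of spins in $\Lambda_\ell$.

By Lemma~\ref{mix}(b), $\la S^4\ra^\tau_{\Lambda_\ell}\lesssim\ell^{15/2}$. By FKG, the variance of $S$ is at least the variance of the sum over $\Lambda_{\ell/2}$. The latter is at least $c\ell^{15/4}$, by Lemma~\ref{mix}(a) and Theorem~\ref{known}(i). Therefore
\[
|\la e^{ihS}\ra^\tau_{\Lambda_\ell}|^2\le1-ch^2\ell^{15/4}+Ch^4\ell^{15/2}\le1-c .
\]
Place $c(N/\ell)^2\asymp|t|^{16/15}$ boxes $\Lambda_\ell(x_i)$ so that the boxes $\Lambda_{5\ell}(x_i)$ are disjoint and lie in the window. The inner boxes are independent given the spins outside them. This proves the statement for rectangles.

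For general $G$, the part of $K_N$ that depends on the $i$th box is $S_i+R_i$. Here $R_i$ is the sum of $G_x-\E G-\sigma_x$ over $\Lambda_{\ell+k}(x_i)$, with $k$ fixed. The corresponding conditional characteristic function is at most
\[
\zeta_i:=\min\big(1,\ 1-c+h\,\E(|R_i|\mid\text{spins outside }\Lambda_\ell(x_i))\big).
\]
Given the spins outside the boxes $\Lambda_{4\ell}(x_i)$, the $\zeta_i$ are independent. By Lemmas~\ref{mix}(a) and \ref{ope}, their conditional means are at most $1-c+Ch\ell\sqrt{\log\ell}\le1-c/2$. This proves (\ref{dec}).

Finally, let $c\le h\le\pi/2$. Conditioning on one sublattice gives $|\E e^{itX_N}|\le(1-c\sin^2h)^{cN^2}$.
\end{proof}

By (\ref{dec}), $X$ has a density $p$ with bounded derivatives of all orders, as shown in \cite{CGN2}. Esseen's inequality for concentration functions \cite[Section 1.5]{Pet} and (\ref{dec}) give the following.

\begin{theorem}
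Under Assumption~\ref{ass}, $Q(Y_N,h)\lesssim h+N^{-15/8}$ for all $h>0$.
\end{theorem}

\section{Rate of convergence}\label{s5}

Let $F$ be the distribution function of $X$.

\begin{theorem}\label{main}
There is a smooth bounded even function $\Psi\not\equiv0$ such that, for every $G$ satisfying Assumption~\ref{ass},
\[
\sup_x\Big|\Pp(Y_N\le x)-F(x)+\frac ba\,N^{-7/8}\Psi(x)\Big|=o(N^{-7/8}).
\]
In particular, $N^{7/8}\rho(Y_N,X)\to|b/a|\sup|\Psi|$, and this limit is positive if $b\ne0$. If $b=0$, then $\rho(Y_N,X)\lesssim N^{-1}\log^CN$.
\end{theorem}

\begin{theorem}\label{mag}
The series
\[
A:=\sum_{z\in\Z^2}\Big(B(z)-c_0\int_{[0,1]^2}\int_{[0,1]^2}\|z+u-u'\|^{-1/4}\,du\,du'\Big)
\]
converges absolutely, and there is $\delta>0$ such that
\[
\sup_x\Big|\Pp(X_N\le x)-F(x)-\frac A2\,N^{-7/4}p'(x)\Big|\lesssim N^{-7/4-\delta}.
\]
Moreover, uniformly in $x=kN^{-15/8}$ with $k\equiv N^2\pmod2$,
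\[
\tfrac12N^{15/8}\,\Pp(X_N=x)=p(x)+\frac A2\,N^{-7/4}p''(x)+O(N^{-7/4-\delta}).
\]
\end{theorem}

\begin{rem}
The indicator of $\{\sigma_0=\sigma_{(1,0)}=1\}$ has $a=1/2$ and $b=1/4$. So the number of horizontal bonds in the plus set converges at the exact rate $N^{-7/8}$, while the area of this set converges at the rate $O(N^{-7/4})$.
\end{rem}

\begin{rem}\label{A}
Theorem~\ref{mag} gives $N^{7/4}\rho(X_N,X)\to\frac12|A|\sup|p'|$. The number $A$ is the regularized sum of the critical covariance, known as the constant term of the susceptibility. It was evaluated numerically in \cite{KAP,ONGP} as $-0.10413\dots$. We do not prove that $A\ne0$. Without this numerical input, the jumps of the distribution function give only $\rho(X_N,X)\ge cN^{-15/8}$. The lower bound in Theorem~\ref{main} needs no numerical input.
\end{rem}

We work on a cylinder with $L\ge L_0(N)$, so large that all errors which vanish as $L\to\infty$ are at most $N^{-5}$. Let
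\[
V:=N^{-7/8}\sum_{l=1}^N\sigma_l,\qquad U:=e^{itV/N},
\]
and let $V_j$ be the value of $V$ in the row $j$. Then $\|V\|\le N^{1/8}$ and $X_N=N^{-1}\sum_{j=1}^NV_j$.

Below, $E$ and $E'$ run over the powers of $2$ in $[1,N]$. Put $P_E:=P(E/N)$, except that $P_E:=1$ for the largest $E$. Put $\Pi_1:=P_1$, $\Pi_E:=P_E-P_{E/2}$ for $E\ge2$, and
\[
\|u\|_*:=\max_EE^{11/8}\|\Pi_Eu\|.
\]

\begin{lemma}\label{op}
For $1\le n\le N$ let $s=n/N$, $\Gamma_n:=[(V_0-V_n)^2]$ and $\bar\Gamma_n:=\E(V_0-V_n)^2$. Then $\bar\Gamma_n\lesssim s^{3/4}$ and
\begin{gather}
\|VP_E\|\lesssim E^{1/8},\label{v1}\\
\|P_E(\Gamma_n-\bar\Gamma_nT^n)P_E\|\lesssim s^{3/4+\eta}E^{1+\eta},\label{v2}\\
\|\Pi_EVP_{E'}\|\lesssim E^{-3/8}(E')^{1/2}.\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
Let $u=\lfloor N/E\rfloor$. By (\ref{low}) and Lemma~\ref{mix}(b),
\[
\|VP_E\|^2\lesssim N^{-7/4}\sum_{x,y=1}^N\big(1+\min(|x-y|,u)\big)^{-1/4}\lesssim E^{1/4}.
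\]
This is (\ref{v1}). For the largest $E$ it is trivial.

Write $V_0-V_n=N^{-7/8}\sum_xO_{(x,0)}$. For two sites $x,y$ let $\ell=1+|x-y|$ and $r=\max(\ell,n)$. Put $k(\ell)=\ell^{-1/4}$ for $\ell\le n$, and $k(\ell)=n^{7/4}\ell^{-2}$ for $\ell>n$. Given the spins outside $\Lambda_{4r}((x,0))$, the mean of $O_{(x,0)}O_{(y,0)}$ is $O(k(\ell))$. This follows from Lemma~\ref{mix}(b) if $\ell\le10n$, and otherwise from Lemma~\ref{grad} applied in two disjoint boxes. Summation gives $\bar\Gamma_n\lesssim s^{3/4}$.

If $u<1000n$, then $E^{1/4}\lesssim s^{3/4+\eta}E^{1+\eta}$, and (\ref{v2}) follows from (\ref{v1}) because $\Gamma_n=V^2T^n-2VT^nV+T^nV^2$. Otherwise, condition on the rows $-u$ and $n+u$. For $\ell\le u/100$, Lemma~\ref{mix}(a) shows that the conditional mean of $O_{(x,0)}O_{(y,0)}$ varies with these rows by $O(k(\ell)(r/u)^\eta)$. For larger $\ell$ this mean is $O(n^{7/4}u^{-2})$, by Lemma~\ref{grad}. So the conditional mean of $(V_0-V_n)^2$ differs from $\bar\Gamma_n$ by at most a constant times
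\[
N^{-3/4}\big(n^{3/4}(n/u)^\eta+Nn^{7/4}u^{-2}\big)\lesssim s^{3/4+\eta}E^{1+\eta}.
\]
By (\ref{low}) this proves (\ref{v2}).

For $E\le2E'$, the bound (\ref{v3}) follows from (\ref{v1}). Otherwise take $n=\lfloor N/E\rfloor$, so that $1-T^n\ge c\,\Pi_E$. For a unit vector $v$ in the range of $P_{E'}$,
\[
2\la Vv,(1-T^n)Vv\ra=\la v,\Gamma_nv\ra+2\,\mathrm{Re}\la Vv,V(1-T^n)v\ra\lesssim s^{3/4}E'+s(E')^{5/4}\lesssim E^{-3/4}E'.\qedhere
\]
\end{proof}

Sum (\ref{v3}) over $E'$, using $\|\Pi_{E'}u\|\le\min(\|u\|,(E')^{-11/8}\|u\|_*)$. This gives the first of the bounds
\begin{equation}\label{v4}
\|\Pi_EVu\|\lesssim E^{-3/8}\|u\|^{7/11}\|u\|_*^{4/11},\qquad\|Vu\|\lesssim\|u\|_*,\qquad\|(1-T)u\|\lesssim N^{-1}\|u\|_* .
\end{equation}
The other two follow by summation over $E$.

\begin{lemma}\label{reg}
Let $t$ be complex with $|t|\le\log^2N$. Let $u_0=U^{\alpha_0}u$ and $u_j=U^{\alpha_j}Tu_{j-1}$ for $j\le2N$, where $0\le\alpha_j\le C$. If $u$ and all $u_j$ have norm at most $m$, then
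\[
\max_j\|u_j\|_*\lesssim\|u\|_*+|t|^{11/7}m .
\]
\end{lemma}

\begin{proof}
Let $b_*$ be the maximum of $\|u\|_*$ and the $\|u_j\|_*$. By Taylor's formula and (\ref{v4}), for $v=u$ or $v=Tu_{j-1}$,
\[
\|\Pi_E(U^{\alpha_j}-1)v\|\lesssim\big(|t|N^{-1}E^{-3/8}+|t|^2N^{-15/8}\big)m^{7/11}b_*^{4/11}\lesssim|t|N^{-1}E^{-3/8}m^{7/11}b_*^{4/11}.
\]
The difference $u_j-T^ju$ is a sum of the vectors $(U^{\alpha_i}-1)v$ multiplied by distinct powers of $T$. Also $\sum_{i\le2N}\|\Pi_ET^i\|\lesssim N/E$. Hence $b_*\lesssim\|u\|_*+|t|m^{7/11}b_*^{4/11}$, and Young's inequality finishes the proof.
\end{proof}

Until the end of the proof of Theorem~\ref{mag}, $t$ is real and $|t|\le\log^2N$. We write $\lessapprox$ for an inequality that holds up to a constant and a power of $\log N$. For real $t$, the products in Lemma~\ref{reg} and their adjoints are contractions. So they increase $\|\cdot\|_*$ by at most a power of $\log N$.

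Fix $\vartheta:=\eta/10$. Consider a strip of height $m\asymp N^\vartheta$, and let $s=m/N$. Put
\[
Z:=\sum_{j=0}^m\omega_jV_j,\qquad W:=[e^{itZ}]=(U^{1/2}TU^{1/2})^m,\qquad\tilde W:=T^m+it[Z]-\frac{t^2s^2}2\,VT^mV,
\]
where $\omega_0=\omega_m=1/(2N)$ and $\omega_j=1/N$ otherwise. The next lemma shows that short distances contribute only a scalar.

\begin{lemma}\label{block}
There is a real number $c_m$, independent of $t$, such that $|c_m|\lesssim s^{11/4}$ and
\[
\big|\big\la v,\big(W-\tilde W+\tfrac12t^2c_m\big)u\big\ra\big|\lessapprox sN^{-7/4-\vartheta}\|u\|_*\|v\|_* .
\]
\end{lemma}

\begin{proof}
Let $\|u\|_*=\|v\|_*=1$. Expand $e^{itZ}$ to the second order. The remainder is a combination, of total weight $O(|t|^3s^3)$, of products $A_3VA_2VA_1VA_0$. Each $A_i$ is a product of the type in Lemma~\ref{reg}. We bound the middle $V$ by $N^{1/8}$ and the outer ones by (\ref{v4}). So the remainder contributes $\lessapprox s^3N^{1/8}$.

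For the second-order term we use the identity
\[
Z^2-s^2V_0V_m=\frac12\sum_{i,j}\omega_i\omega_j\big((V_0-V_m)^2-(V_i-V_j)^2\big)+s\sum_i\omega_i\Big(V_i^2-\frac{V_0^2+V_m^2}2\Big).
\]
By (\ref{v4}), $\la v,[V_i^2]u\ra=\la v,V^2u\ra+O(sN^{1/8})$ for each $i$. Hence the last sum contributes $O(s^3N^{1/8})$.

The series $\sum_{E,E'}\max(E,E')^{1+\eta}(EE')^{-11/8}$ converges. So (\ref{v2}) and (\ref{v4}) give
\[
\la v,[(V_i-V_j)^2]u\ra=\bar\Gamma_{|i-j|}\la v,u\ra+O(s^{3/4+\eta}).
\]
Take $c_m:=\frac12\sum_{i,j}\omega_i\omega_j(\bar\Gamma_m-\bar\Gamma_{|i-j|})$. The total error is $\lessapprox s^3N^{1/8}+s^{11/4+\eta}\lesssim sN^{-7/4-\vartheta}$.
\end{proof}

Primes now refer to the parameters $(2N,2L,2m)$. Let $M\asymp N^{1-\vartheta/4}$ be a power of $2$, and put $P:=P_M$. The identification of labels identifies the ranges of $\Pi_E$ and $\Pi'_E$ for $E\le M$.

\begin{lemma}\label{cmp}
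For $u,v$ in the range of $P$,
\[
|\la v,\tilde Wu\ra-\la v,\tilde W'u\ra|\lessapprox sM^{1/4}N^{-2}\|u\|_*\|v\|_* .
\]
\end{lemma}

\begin{proof}
Let $\|u\|_*=\|v\|_*=1$. Call a function $\mu$ \emph{small} if $\|\mu\|_{E/N}\lesssim E^2/N^2$ for all $E\le M$. For small $\mu$, (\ref{schur}) and (\ref{v3}) give
\begin{equation}\label{small}
|\la v,(\mu\circ V)u\ra|\lesssim\sum_{E'\le E\le M}\frac{E^2}{N^2}\,E^{-3/8}(E')^{1/2}(EE')^{-11/8}\lesssim M^{1/4}N^{-2}.
\end{equation}
Summing the exponentials in Theorem~\ref{ff} over $l$, we find for $I\subset\Theta_a$, $J\subset\Theta_p$ that
\[
V'_{IJ}=2^{1/8}\,\frac{m_{2L}}{m_L}\cos\Big(\frac{\Sigma_J-\Sigma_I}4\Big)\mu(I,J)\,V_{IJ},
\]
with $\mu$ from Lemma~\ref{comp}. By Lemmas~\ref{comp} and \ref{two}, $V'-V$ is a small function times $V$. Also, for $I$ in the range of $\Pi_E$,
\begin{equation}\label{disp}
|e^{-2m\lambda'_I}-e^{-m\lambda_I}|\lesssim sE^3N^{-2}e^{-csE}.
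\end{equation}
We treat the three terms of $\tilde W$ in turn.

By (\ref{disp}), the terms $T^m$ contribute $\lesssim\sum_{E\le M}sE^3N^{-2}E^{-11/4}\lesssim sM^{1/4}N^{-2}$.

Next, $[Z]_{IJ}=V_{IJ}\sum_j\omega_jf(j)$, where $f(j)=e^{-(m-j)\lambda_I-j\lambda_J}$. In the corresponding sum for $[Z]'$, the index $j$ also takes half-integer values, and $\lambda$ is replaced by $2\lambda'$. By Lemma~\ref{comp}, the latter change alters each $f(j)$ by a small function. Refining the trapezoidal sum adds $-1/(4N)$ times the sum over $0\le j<m$ of
\[
f(j)-2f(j+\tfrac12)+f(j+1)=e^{-(m-j-1)\lambda_I-j\lambda_J}\big(e^{-\lambda_I/2}-e^{-\lambda_J/2}\big)^2,
\]
which is small too. So $[Z]'-[Z]=s\,\mu_1\circ V$ with $\mu_1$ small, and (\ref{small}) applies.

In $VT^mV$ we may insert $P$ next to $T^m$, at the cost $N^{1/4}e^{-csM}$. This is negligible, as $sM\asymp N^{3\vartheta/4}$. By (\ref{v4}), the vectors $sPT^mVv$ and $sP(T')^{2m}V'u$ have bounded norms $\|\cdot\|_*$. So, by (\ref{small}), replacing either factor $V$ by $V'$ in $s^2VPT^mV$ costs $O(sM^{1/4}N^{-2})$. By (\ref{disp}) and (\ref{v4}), replacing $T^m$ by $(T')^{2m}$ costs at most a constant times
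\[
s^2\sum_EsE^3N^{-2}e^{-csE}E^{-3/4}\lesssim s^{3/4}N^{-2}\le sM^{1/4}N^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mag}]
Let $\varphi_N$ and $\varphi$ be the characteristic functions of $X_N$ and $X$.

\emph{Step 1: comparison of $N$ and $2N$.} Cut the rows $0,\dots,N$ into $n$ strips with heights $m_k\asymp N^\vartheta$ and operators $W_k$. The product $\la\Omega,W_n\cdots W_1\Omega\ra$ is the characteristic function of $X_N-(V_N-V_0)/(2N)$. This variable is invariant under the reflection $j\mapsto N-j$ of the rows, while $V_N-V_0$ changes sign. So the product equals $\varphi_N(t)+O(t^2N^{-2})$.

Put
\[
u_k:=W_k\cdots W_1\Omega,\qquad v_k:=(W'_{k+1})^*\cdots(W'_n)^*\Omega,\qquad D_k:=\la Pv_k,Pu_k\ra .
\]
Then $D_n$ and $D_0$ are the products for $N$ and $2N$. By Lemma~\ref{reg}, $\|u_k\|_*,\|v_k\|_*\lessapprox1$. We have
\[
D_k-D_{k-1}=\la Pv_k,W_ku_{k-1}\ra-\la v_k,W'_kPu_{k-1}\ra .
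\]
Inserting the two missing projections $P$ costs $\lessapprox M^{-11/4}$. Indeed,
\[
|\la Pv_k,W_k(1-P)u_{k-1}\ra|\le\|(1-P)W_k^*Pv_k\|\,\|(1-P)u_{k-1}\|,
\]
both factors are $\lessapprox M^{-11/8}$, and the other term is similar. With $s\asymp N^{\vartheta-1}$ we have $M^{-11/4}\lesssim sN^{-7/4-5\vartheta/16}$ and $M^{1/4}N^{-2}\asymp N^{-7/4-\vartheta/16}$. So Lemma~\ref{block}, applied on both cylinders, and Lemma~\ref{cmp} give
\[
\big|D_k-D_{k-1}+\tfrac12t^2(c_{m_k}-c'_{2m_k})\la Pv_k,Pu_{k-1}\ra\big|\lessapprox sN^{-7/4-\vartheta/16}.
\]
In particular, $|D_k-D_{k-1}|\lessapprox s^{11/4}$. Also $\|u_k-u_{k-1}\|\lessapprox s$ by (\ref{v4}). Hence $|\la Pv_k,Pu_{k-1}\ra-D_n|\lessapprox s$.

Now sum over $k$, and let $L\to\infty$ along a subsequence. We obtain a number $\varkappa_N=O(1)$, independent of $t$, such that in the plane
\begin{equation}\label{rec}
|\varphi_N(t)-\varphi_{2N}(t)+\tfrac12t^2\varkappa_N\varphi_N(t)|\lesssim N^{-7/4-\delta},\qquad|t|\le\log^2N .
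\end{equation}

\emph{Step 2: the value of $\varkappa_N$.} Let $h(t)$ be the function under the modulus in (\ref{rec}). By Theorem~\ref{known}(iii), each derivative of $h$ is bounded on $[-1,1]$ uniformly in $N$. The Landau--Kolmogorov inequality gives $|h''(0)|\lesssim(\sup_{[-1,1]}|h|)^{1-2/k}$ for every fixed $k>2$. Taking $k$ large, we get
\[
\varkappa_N=\Var X_N-\Var X_{2N}+O(N^{-7/4-\delta}).
\]
Let $A(z)$ be the general term of the series $A$. By Lemma~\ref{two} and Taylor's formula, $A(z)=O(\|z\|^{-9/4})$. The double integrals in $A(x-y)$, summed over $x,y\in\Delta(N)$, give exactly $N^{15/4}v$ for a constant $v$. Therefore
\[
\Var X_N-v=N^{-15/4}\sum_zA(z)(N-|z_1|)_+(N-|z_2|)_+=AN^{-7/4}+O(N^{-2}).
\]
Thus $\varkappa_N=A(1-2^{-7/4})N^{-7/4}+O(N^{-7/4-\delta})$.

\emph{Step 3: inversion.} Sum (\ref{rec}) over $N,2N,4N,\dots$. This first gives $|\varphi_N-\varphi|\lessapprox N^{-7/4}$. Substituting this bound back, we obtain
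\begin{equation}\label{cf}
\varphi_N(t)=\varphi(t)\big(1-\tfrac12At^2N^{-7/4}\big)+O(N^{-7/4-\delta}),\qquad|t|\le\log^2N .
\end{equation}
For $|t|\le1/N$ the error is also $O(t^2)$. For $\log^2N\le|t|\le\frac\pi2N^{15/8}$, both characteristic functions are smaller than any power of $1/N$, by Lemma~\ref{decay}.

The main term in (\ref{cf}) corresponds to the function $F+\frac12AN^{-7/4}p'$. So Esseen's smoothing inequality \cite[Section 5.1]{Pet}, with the cut-off $N^{15/8}$, gives the first statement. The inversion formula for lattice distributions gives the second one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $G$ by $a$, we may assume that $a=1$. Put
\[
\Phi_N(t):=N^{-1}\sum_{x\in\Delta(N)}\E\,\varepsilon_xe^{itX_N}.
\]
By (\ref{red}) and Taylor's formula, for real $t$,
\begin{equation}\label{tay}
\E e^{itY_N}=\varphi_N(t)+itbN^{-7/8}\Phi_N(t)+itN^{-15/8}\sum_{x\in\Delta(N)}\E\,g_xe^{itX_N}+O(t^2N^{-7/4}\log N).
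\end{equation}
The bounds in Steps 1 and 2 are proved on the cylinder, and pass to the plane as $L\to\infty$.

\emph{Step 1: the terms $g_x$.} Let $|t|\le\log^2N$, and let $g_x$ depend on the rows $j,\dots,j+k$. In $X_N$, replace the terms $V_i$ with $j<i\le j+k$ by $V_j$. By Lemma~\ref{op}, this changes $X_N$ by $O(N^{-11/8})$ in $L_2$. After this change the expectation equals $\la v,[g_x]u\ra$, where $u$ and $v$ are obtained from $\Omega$ as in Lemma~\ref{reg}. By (\ref{opeb}),
\[
|\la v,[g_x]u\ra|\lessapprox\sum_{E,E'}\big(\max(E,E')/N\big)^{9/8}(EE')^{-11/8}\lesssim N^{-9/8}.
\]
So the third term in (\ref{tay}) is $\lessapprox|t|N^{-1}$.

\emph{Step 2: bounds for $\Phi_N$.} We have $\E\,\varepsilon_xe^{itX_N}=\la v,\varepsilon_xu\ra$, where $u$ and $v$ correspond to the parts of the window below and above $x$. Since $\sum_EE\|\Pi_Eu\|\lesssim\|u\|^{3/11}\|u\|_*^{8/11}$, the first bound in (\ref{opeb}) gives
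\[
N|\la v,\varepsilon_xu\ra|\lesssim(\|u\|\|v\|)^{3/11}(\|u\|_*\|v\|_*)^{8/11}.
\]
Note that $\|u\|$ is the $L_2$ norm of the conditional characteristic function of the lower part, given its last row. The same applies to $v$.

For complex $t$ in a fixed disc, these norms are bounded by Theorem~\ref{known}(iii). So, by Lemma~\ref{reg}, the entire functions $\Phi_N$ are locally uniformly bounded. For real $t$ the norms are at most $1$. One of the two parts has at least $N/2$ rows, so Lemma~\ref{decay} applies to it. Therefore
\begin{equation}\label{dom}
|\Phi_N(t)|\lesssim\exp(-c|t|^{16/15}),\qquad t\in[-\log^2N,\log^2N].
\end{equation}

\emph{Step 3: convergence of $\Phi_N$.} The derivative $i^{-n}\Phi_N^{(n)}(0)$ is a Riemann sum, over $n+1$ points of the unit square, of the correlations in Theorem~\ref{known}(v) taken under $\Pp$. By Lemma~\ref{mix}, for fixed distinct points these differ from the correlations in $\Lambda_{KN}$ by $O(K^{-\eta})$. Hence they converge.

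By Lemma~\ref{mix}(b), they are dominated by $Cd(x)^{-1}\prod_id(y_i)^{-1/8}$, where $d$ is now the distance to the nearest other point. This function is integrable. To see it, fix the nearest-neighbour graph and integrate out its leaves one by one. Only mutually nearest pairs remain, and their exponents are at most $9/8<2$.

So all Taylor coefficients of $\Phi_N$ converge. By Step 2, $\Phi_N$ converges locally uniformly to an entire function $\Phi$, which satisfies (\ref{dom}) on the whole real line. This function is even and real on the real line, by the spin-flip symmetry. By Theorem~\ref{known}(v), $\Phi''(0)<0$. Hence
\[
\Psi(x):=\frac1{2\pi}\int e^{-itx}\Phi(t)\,dt
\]
is a non-zero even function with bounded derivatives of all orders.

\emph{Step 4: inversion.} Apply the smoothing inequality to the distribution function of $Y_N$ and the Lipschitz function $F-bN^{-7/8}\Psi$, with the cut-off $cN^{15/8}$. For $|t|\le\log^2N$ use (\ref{tay}), Step 1 and (\ref{cf}). For larger $|t|$ use (\ref{dec}). The distance between the two functions is at most a constant times
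\[
|b|N^{-7/8}\int_{|t|\le\log^2N}|\Phi_N(t)-\Phi(t)|\,dt+N^{-1}\log^CN .
\]
By (\ref{dom}) and dominated convergence, the integral tends to zero. This proves the theorem.
\end{proof}

\section{Conclusion}\label{s6}

The leading error in the non-central limit theorem was found for local functionals of the critical Ising field with $a\neq0$ and $b\ne0$, and for the magnetization. As in the Gaussian case \cite{ALOV}, the rate is decided by a term that is invisible in the limit. Here that term is the energy density, and the exact rate is $N^{-7/8}$. For the magnetization the error is $O(N^{-7/4})$, and its leading part has the form of a change in the variance of an independent Gaussian summand.

Some questions remain. The inequality $A\ne0$ is known to us only numerically, see Remark~\ref{A}. For general $G$ with $b=0$ we obtained only an upper bound. We also considered only square windows. For curved windows, the error in counting lattice points should enter the rate.

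\end{document}
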